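\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sums of Unit Fractions, Perfect Powers and Sparse Sets of Primes]{Sums of Unit Fractions,\\ Perfect Powers and Sparse Sets of Primes:\\ Length and Number of Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $d\ge1$ and $\varepsilon>0$, we show that every fraction $a/b\in(0,1]$ is a sum of $O(\log\log b)$ reciprocals of $d$-th powers of integers of size $O(b^{1+\varepsilon})$. The bound on the length was conjectured by Erd\H{o}s for $d=1$, and that case was proved in 2026.

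More generally, such representations exist in every multiplicative monoid with polynomially many pairwise coprime elements. In each of these monoids, the number of representations of $1$ with $n$ summands is doubly exponential in $n$, subject to a necessary congruence. The length $O(\log\log b)$ is optimal, and it cannot be attained in a monoid of subpolynomial growth.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calS$ be a \emph{monoid}, by which we mean a set of positive integers that contains $1$ and is closed under multiplication. A \emph{representation} of a rational number $r$ in $\calS$ is an equation
\begin{equation*}
  r=\frac1{x_1}+\cdots+\frac1{x_n},\qquad x_1\le\cdots\le x_n,\quad x_i\in\calS,
\end{equation*}
and $n$ is its \emph{length}. We ask how short a representation of a given fraction can be, and how fast the number $F_\calS(n)$ of representations of $1$ of length $n$ grows. The following examples are the main ones.
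\begin{enumerate}
\item \emph{Powers of a fixed base.} For $\calS=\{1,t,t^2,\ldots\}$, representations of $1$ correspond to canonical compact Huffman codes. Their number grows exponentially, see Boyd~\cite{Boyd}, Flajolet and Prodinger~\cite{FP}, and Elsholtz, Heuberger and Prodinger~\cite{EHP}. Heuberger, Krenn and Wagner~\cite{HKW}, whose paper is our starting point, determined what a random representation looks like. In particular, the logarithm of its largest denominator has order $n$. Chen, Elsholtz and Jiang~\cite{CEJ} considered monoids generated by finitely many primes.

\item \emph{All positive integers.} Erd\H{o}s~\cite{Erdos} proved that $a/b$ may require $\gg\log\log b$ summands, and conjectured that this order always suffices; see also \cite{EG}. For a long time the best upper bound was $O(\sqrt{\log b})$, due to Vose~\cite{Vose}. Konyagin~\cite{Konyagin} showed that $\log\log F_\N(n)\gg n/\log n$, and Elsholtz~\cite{Elsholtz} obtained the corresponding bound for odd denominators.

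\item \emph{Powers with a fixed exponent.} For $\calS=\{1,2^d,3^d,\ldots\}$, Graham~\cite{Graham} characterised the rationals that have a representation with distinct denominators.

\item \emph{Prescribed prime factors.} Here $\calS$ is generated by an infinite set $\calP$ of primes, which may be sparse and irregular.
\end{enumerate}

For the second example, both orders of magnitude were found recently by OpenAI~\cite{OpenAI}. A simplified proof is due to Bloom and van Doorn~\cite{BvD}.

\begin{theorem}[\cite{OpenAI,BvD}]\label{thm:known}
Every $a/b\in(0,1)$ with $b\ge3$ is a sum of $O(\log\log b)$ distinct unit fractions, and $\log\log F_\N(n)=\Theta(n)$.
\end{theorem}

Our aim is to show that these orders of magnitude follow from a growth condition alone. We call a monoid $\calS$ \emph{rich} if there are a $\delta\in(0,1)$ and a set $\calG\subseteq\calS\setminus\{1\}$ of pairwise coprime integers such that
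\begin{equation}\label{eq:rich}
  \abs{\calG\cap[1,x]}\ge x^\delta\qquad\text{for all large $x$.}
\end{equation}
The $d$-th powers form a rich monoid. So do the norms of ideals of a number field, and so does the fourth example whenever $\calP$ satisfies \eqref{eq:rich}. Nothing is assumed about the distribution of $\calG$ in short intervals or in residue classes. We obtain the following results.

\begin{enumerate}
\item The \emph{length} is studied in Section~\ref{sec:length}. If $\calS$ is rich, then every $a/b\in(0,1]$ with $b\in\calS$ has a representation with
\begin{equation*}
  n=O(\log\log b)\qquad\text{and}\qquad x_n=O(b^{1+\varepsilon}),
\end{equation*}
see Theorem~\ref{thm:length}. Conversely, if $\calS$ has $O(x^\gamma)$ elements up to $x$, then some $a/b$ needs $(1-o(1))\log\log b/\log(1+\gamma)$ summands, see Theorem~\ref{thm:lower}. So the order of the length is optimal, and polynomial growth cannot be dropped.

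\item \emph{Perfect powers} are treated in Section~\ref{sec:powers}. Every $a/b\in(0,1]$ is a sum of $O(\log\log b)$ reciprocal $d$-th powers, which can be taken distinct if $a/b$ is below a constant depending on $d$, see Theorem~\ref{thm:powers}.

\item The \emph{number of representations} is the subject of Section~\ref{sec:number}. For rich $\calS$ we have $\log\log F_\calS(n)=\Theta(n)$ on the only residue class of $n$ in which representations exist. The largest denominator of a random representation is doubly exponential as well, see Theorem~\ref{thm:number}.
\end{enumerate}

We know of no earlier upper bound of this order for the length in the case of squares or higher powers. The bound for the denominators appears to be new even for $\calS=\N$. The construction in \cite{BvD} yields a fixed power of $b$ before repeated summands are removed, while Tenenbaum and Yokota~\cite{TY} obtain denominators $b(\log b)^{O(1)}$ with length of order $\log b/\log\log b$.

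The outer frame of our proof is taken from earlier work. Writing a numerator as a short sum of divisors of a common denominator goes back to Erd\H{o}s~\cite{Erdos}. Making the fraction small by greedy steps and then expanding the numerator into digits is the scheme of \cite{OpenAI,BvD}. The central step of \cite{BvD}, however, writes a prime as $(u_1v_1+u_2v_2+1)/w$ with smooth $u_i$, $v_i$, and puts the quotient $w$ into the denominators. There is no reason for $w$ to be a square, or to belong to $\calS$. Our replacement, Proposition~\ref{prop:common}, involves no division: every integer of size about $U$ is a sum of $O(\log\log U)$ divisors, all in $\calS$, of a single number of size $U^{O(1)}$. Its proof combines a moment estimate for random products with a random linear form. The coefficients of this form are handled by a theorem of Waring type. For perfect powers this is Hilbert's theorem, and for other rich monoids we derive it in Section~\ref{sec:additive} from two exponential sum estimates of Bourgain.

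We finish with some notation. Except in Theorem~\ref{thm:lower} and Remark~\ref{rem:dichotomy}, $\calS$ is a fixed rich monoid, $\calG$ and $\delta$ are as in \eqref{eq:rich}, and $t\ge2$ is a fixed element of $\calS$. Implied constants may depend on these data, and on $\varepsilon$ where it occurs. We call $x$ a \emph{factor} of $N$ if both $x$ and $N/x$ belong to $\calS$. Empty sums are allowed, and $e(x)=e^{2\pi ix}$.

\section{The Additive Structure of a Rich Monoid}\label{sec:additive}

The later sections use two facts about sums with a bounded number of terms.

\begin{proposition}\label{prop:additive}
There are constants $h$ and $\eta>0$ with the following properties.
\begin{enumerate}[(a)]
\item For every sufficiently small real $R>0$, there is a sum $\sigma$ of at most $h$ reciprocals of elements of $\calS$, each element being $O(1/R)$, such that $0\le R-\sigma\le R^{1+\eta}$.
\item Every positive integer is a sum of at most $h$ elements of $\calS$.
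\end{enumerate}
\end{proposition}

For the $d$-th powers, (a) holds with $\sigma=\lceil R^{-1/d}\rceil^{-d}$, and (b) is the Hilbert--Waring theorem. A reader interested in that case only needs Lemma~\ref{lem:elementary} from this section. In general, we construct a random element of $\calS$ that is spread out at every scale, and multiply several copies of it to obtain Fourier decay. This gives (a), and (b) then follows by the circle method.

\begin{lemma}\label{lem:elementary}\leavevmode
\begin{enumerate}[(a)]
\item Let $c>0$. If $A\subseteq\N$ satisfies $\abs{A\cap[1,x]}\ge cx$ for all $x\in\N$, then every positive integer is a sum of $O_c(1)$ elements of $A$.
\item Let $I=[x_1-\ell,x_1]$ with $0<\ell\le x_1$. Every $x\ge x_1^2/\ell$ is a sum of $\lceil x/x_1\rceil$ elements of $I$. If $x$, $x_1$ and $\ell$ are integers, the summands can be chosen to be integers.
\end{enumerate}
\end{lemma}

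\begin{proof}
Part (a) is Schnirelmann's theorem \cite[Chapter~7]{Nathanson}. For (b), the number $j=\lceil x/x_1\rceil$ satisfies $x_1\ge x/j\ge x_1-x_1/j\ge x_1-\ell$. Take $j$ summands equal to $x/j$, rounded up or down in the integer case.
\end{proof}

The next lemma collects the two estimates that we quote. Part (a) is due to Bourgain~\cite{Bourgain10}. For factors with different distributions, see Bourgain and Dyatlov~\cite{BD} or the main theorem of Orponen, de Saxc\'e and Shmerkin~\cite{OSS}. Part (b) is Bourgain's multilinear estimate for a general modulus~\cite{Bourgain07,Bourgain08}.

\begin{lemma}\label{lem:bourgain}
Let $0<s<1$.
\begin{enumerate}[(a)]
\item There are $k\in\N$ and $\varepsilon_0,\tau_0>0$ such that the following holds for all real $\theta$ with $\abs\theta$ large. If $X_1,\ldots,X_k$ are independent random variables in $[-1,1]$ with $\P(\abs{X_j-x}\le r)\le r^s$ for all $j$, all $x$ and $\abs\theta^{-1}\le r\le\abs\theta^{-\varepsilon_0}$, then
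\begin{equation*}
\abs{\E\,e(\theta X_1\cdots X_k)}\le\abs\theta^{-\tau_0}.
\end{equation*}
\item There are $k'\in\N$ and $\varepsilon_1,\tau_1>0$ such that the following holds for all large $q\in\N$. Let $X_1,\ldots,X_{k'}$ be independent, each uniformly distributed on a subset of $(\Z/q\Z)^\times$. If $\P(X_j\equiv x\bmod q_1)<q_1^{-s}$ for all $j$, all $x$ and all divisors $q_1>q^{\varepsilon_1}$ of $q$, then
\begin{equation*}
\abs{\E\,e(X_1\cdots X_{k'}/q)}\ll q^{-\tau_1}.
\end{equation*}
\end{enumerate}
\end{lemma}

Set $Z_i=2^{2^i}$. For all $i$ from some $i_0\ge2$ on, we choose pairwise disjoint sets $A_i\subseteq\calG\cap[1,Z_i]$ with
\begin{equation*}
  \abs{A_i}=\lceil Z_i^{\delta/2}\rceil\qquad\text{and}\qquad\max A_i\le(1+2^{-i})\min A_i.
\end{equation*}
This can be done successively by \eqref{eq:rich}, since $[1,Z_i]$ is covered by $O(4^i)$ intervals $[x,(1+2^{-i})x]$. Let the $\xi_i$ be independent and uniform on $A_i$. For an index $\nu\ge i_0$, put
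\begin{equation*}
  \zeta=\xi_{i_0}\cdots\xi_\nu\qquad\text{and}\qquad Z=Z_\nu,
\end{equation*}
and let $z$ be the least value of $\zeta$. Then $z\le\zeta\le2z$ and $\zeta<Z^2$. We write $P_j$ for a product of $j$ independent copies of $\zeta$; it takes values in $\calS$.

\begin{lemma}\label{lem:decay}
There are $k,k'\in\N$ and $\tau\in(0,1)$ such that, uniformly in $\nu$ and in the integer $a$,
\begin{align}
  \Bigl\lvert\E\,e\Bigl(\frac{aP_k}{q}+\theta\Bigl(\frac{P_k}{z^k}\Bigr)^{\pm1}\Bigr)\Bigr\rvert&\ll\abs\theta^{-\tau}
  &&\text{if $1\le\abs\theta\le\sqrt Z$ and $1\le q\le\abs\theta^\tau$,}\label{eq:decay-real}\\
  \Bigl\lvert\E\,e\Bigl(\frac{aP_{k'}}{q}\Bigr)\Bigr\rvert&\ll q^{-\tau}
  &&\text{if $1\le q\le Z$ and $\gcd(a,q)=1$.}\label{eq:decay-mod}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq:decay-real}, take $k$, $\varepsilon_0$, $\tau_0$ from Lemma~\ref{lem:bourgain}(a) with $s=\delta/5$. We may assume that $\abs\theta$ is large. The variable $X=\frac12(\zeta/z)^{\pm1}$ lies in $[\frac14,1]$. For small $r\ge1/Z$, let $i$ be maximal with $Z_i\le1/(16r)$, so that $i_0\le i\le\nu$. If all $\xi_j$ with $j\ne i$ are fixed, any two values of $X$ differ by at least $1/(4Z_i)\ge4r$. Hence
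\begin{equation*}
  \P(\abs{X-x}\le r)\le Z_i^{-\delta/2}\le(16r)^{\delta/4}.
\end{equation*}
Now condition each of the $k$ copies of $\zeta$ on its class modulo $q$, which makes $e(aP_k/q)$ constant. Classes of probability less than $\abs\theta^{-2\tau}$ contribute at most $k\abs\theta^{-\tau}$ in total. For any other class, the conditional probability of $\abs{X-x}\le r$ is at most $\abs\theta^{2\tau}(16r)^{\delta/4}$. If $\tau<\varepsilon_0\delta/40$, this is at most $r^{\delta/5}$ for $1/Z\le r\le\abs\theta^{-\varepsilon_0}$. So Lemma~\ref{lem:bourgain}(a) applies at the frequency $2^k\theta$, and \eqref{eq:decay-real} follows for all sufficiently small $\tau$.

For \eqref{eq:decay-mod}, take $k'$, $\varepsilon_1$, $\tau_1$ from Lemma~\ref{lem:bourgain}(b) with $s=\delta/9$, and put $\kappa=\min(\varepsilon_1/8,1/(4k'))$. We may assume that $q$ is large. In all $k'$ copies of $\zeta$, fix the $\xi_i$ with $Z_i\le q^\kappa$. Their product $c$ is at most $q^{2\kappa k'}\le\sqrt q$, so $q_*=q/\gcd(c,q)\ge\sqrt q$.

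At most $\log_2q$ elements of $\calG$ share a prime factor with $q$. With probability $1-O(q^{-\kappa\delta/2}\log q)$, all remaining $\xi_i$ are therefore coprime to $q$. We condition on this event, which removes at most half of each $A_i$ concerned, and we also fix the $\xi_i$ with $Z_i>\sqrt{q_*}$. The phase now has the form $a_*X_1\cdots X_{k'}/q_*$, where $\gcd(a_*,q_*)=1$ and $X_j$ is the product of the free $\xi_i$ in the $j$-th copy. Different choices of these $\xi_i$ give different products, all less than $q_*$. Thus $X_j$ is uniform on a subset of $(\Z/q_*\Z)^\times$.

Let $q_1>q_*^{\varepsilon_1}$ divide $q_*$, and let $i$ be maximal with $Z_i\le\sqrt{q_1}$. Then $Z_i>q_1^{1/4}\ge q^\kappa$, so $\xi_i$ is free, and its values are distinct modulo $q_1$. This gives $\P(X_j\equiv x\bmod q_1)\le2Z_i^{-\delta/2}<q_1^{-\delta/9}$. Lemma~\ref{lem:bourgain}(b), applied to $a_*X_1,X_2,\ldots,X_{k'}$, bounds the conditional expectation by $O(q^{-\tau_1/2})$.
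\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:additive}]
(a) Fix $j\ge3/\tau$ and one of the two signs, and let $\Theta$ be the sum of $j$ independent copies of $(P_k/z^k)^{\pm1}$. Its values lie in $[j2^{-k},j2^k]$. Let $K$ be the Fej\'er kernel with Fourier transform $\max(0,1-\abs\theta/\sqrt Z)$. It has integral $1$ and satisfies $0\le K(x)\le1/(\sqrt Zx^2)$.

By \eqref{eq:decay-real} with $q=1$ and Fourier inversion, the function $f(x)=\E\,K(x-\Theta)$ has derivative $O(1)$. For large $Z$, its integral over $[0,j2^k+1]$ is at least $\frac12$. Hence $f\gg1$ on a subinterval $I$ of length $\gg1$. By the bound for $K$, each point of $I$ is within $O(Z^{-1/4})$ of a value of $\Theta$. Lemma~\ref{lem:elementary}(b) now provides a constant $C_1\ge1$, independent of $\nu$ and of the sign, such that each point of $[C_1,tC_1]$ is within $O(Z^{-1/4})$ of a sum of $O(1)$ values of $(P_k/z^k)^{\pm1}$.

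Given a small $R>0$, choose $\nu$ maximal with $Z^{2k}\le1/R$, and a power $G$ of $t$ with $RGz^k\in[C_1,tC_1]$. Then some sum of $O(1)$ values of $1/(GP_k)$ equals $R(1+O(R^{1/(16k)}))$, and $GP_k=O(1/R)$. Put $\eta=1/(17k)$. Applying this to $R-\frac12R^{1+\eta}$ in place of $R$ proves (a).

(b) For large $u$, choose $\nu$ maximal with $Z^{2k}\le u/C_1$ and $G$ with $u/(Gz^k)\in[C_1,tC_1]$. The same argument with the other sign shows that there is a sum $\sigma$ of $O(1)$ elements of $\calS$ with
\begin{equation}\label{eq:greedy-integers}
  0\le u-\sigma\le u^{1-\eta}.
\end{equation}

Now let $X$ be large and $\kappa=1/(20(k+k'))$. Choose $\nu$ maximal with $Z^{2(k+k')}\le\sqrt X$, so that $tX^\kappa\le\sqrt Z$. Let $G$ be the power of $t$ with $X\le Gz^k<tX$. By $O(1)$ applications of \eqref{eq:greedy-integers}, every $u\in[0,\sqrt X]$ exceeds a sum of $O(1)$ elements of $\calS$ by at most $X^{\kappa/4}$. So there is a set $A\subseteq[0,\sqrt X]$ of such sums with $\abs A\gg X^{1/2-\kappa/4}$. Consider
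\begin{equation*}
  V=P_{k'}+GP_k+vv',
\end{equation*}
where $v$ and $v'$ are uniform on $A$ and all four variables are independent. Every value of $V$ is $O(X)$ and is a sum of $O(1)$ elements of $\calS$.

To estimate $\psi(\alpha)=\E\,e(\alpha V)$, use Dirichlet's theorem to write $\alpha=a/q+\beta$ with $\gcd(a,q)=1$, $q\le X^{1-\kappa}$ and $\abs\beta\le X^{\kappa-1}/q$. If $q>X^\kappa$, the Cauchy--Schwarz inequality and a standard estimate \cite[Chapter~4]{Nathanson} give
\begin{align*}
  \abs{\psi(\alpha)}^2\le\abs{\E\,e(\alpha vv')}^2
  &\ll\frac1{\abs A^2}\sum_{\abs l\le\sqrt X}\min\Bigl(\sqrt X,\frac1{\lVert l\alpha\rVert}\Bigr)\\
  &\ll\frac{(X/q+\sqrt X+q)\log X}{\abs A^2}\ll X^{-\kappa/2}\log X,
\end{align*}
where $\lVert\cdot\rVert$ is the distance to the nearest integer.

If $q\le X^\kappa$, then $\abs{\beta P_{k'}}\le1/q$, so \eqref{eq:decay-mod} gives $\abs{\psi(\alpha)}\ll q^{-\tau}$. The number $\theta=\beta Gz^k$ satisfies $\abs\beta X\le\abs\theta\le\sqrt Z$. When $q\le\abs\theta^\tau$, we may also apply \eqref{eq:decay-real} to the summand $GP_k$ and get $\abs{\psi(\alpha)}\ll\abs\theta^{-\tau}$. Whether or not this condition holds, we obtain
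\begin{equation*}
  \abs{\psi(\alpha)}\ll\bigl(q(1+\abs\beta X)\bigr)^{-\tau^2/2}.
\end{equation*}

For a sufficiently large constant $j$, these bounds imply $\int_0^1\abs{\psi}^{2j}\ll1/X$. By Parseval's identity and the Cauchy--Schwarz inequality, a sum of $j$ independent copies of $V$ takes $\gg X$ values. As $X$ was an arbitrary large number, there is a constant $h_1$ such that the sums of at most $h_1$ elements of $\calS$ have positive lower density. They include $1$, so Lemma~\ref{lem:elementary}(a) completes the proof.
\end{proof}

\section{The Common Denominator}\label{sec:common}

This section contains the main construction.

\begin{proposition}\label{prop:common}
For every large $b$, there are an integer $U\ge b$ and an $N\in\calS$, both of size $b^{O(1)}$, such that every integer in $[U,tU]$ is a sum of $O(\log\log b)$ factors of $N$.
\end{proposition}

Since $N$ has at most $\exp(O(\log b/\log\log b))$ divisors, the order of the number of summands cannot be reduced. The proof has three steps. We first find factors whose sums take a positive power of $b$ different values (Lemma~\ref{lem:moment}). Because these factors are products, the same bound can be applied to partial products, and it shows that the sums concentrate in no interval and in no residue class (Lemma~\ref{lem:spread}). A random linear combination of boundedly many such sums then fills a positive proportion of its range (Lemma~\ref{lem:linear}).

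Let $m$ be a large even integer and $\omega=4^m$. There are at least $2^{8m}$ elements of $\calG$ up to $2^{8m/\delta}$, and this range is covered by $O(m\omega)$ intervals $[x,(1+1/\omega)x]$. We can therefore find an integer $y$ and disjoint sets
\begin{equation*}
  \calA,\calA'\subseteq\calG\cap[y,(1+1/\omega)y]\qquad\text{with}\qquad\abs\calA=\abs{\calA'}=2^{4m},\quad 2^{4m}\le y\le2^{8m/\delta}.
\end{equation*}
A product of $j\le\omega$ of their elements lies in $[y^j,3y^j]$.

\begin{lemma}\label{lem:moment}
There are pairwise disjoint sets $B_1,\ldots,B_\omega\subseteq\calA$, with $\abs{B_j}=2^m$ for $j\le m$ and $\abs{B_j}=2$ for $j>m$, that have the following property. If the $p_j$ are independent and uniform on $B_j$, and $\varphi_j(\alpha)=\E\,e(\alpha p_1\cdots p_j)$, then
\begin{equation}\label{eq:moment}
  E_j:=\int_0^1\abs{\varphi_j(\alpha)}^{2m}\,d\alpha\le\Bigl(\frac45\Bigr)^{jm}\qquad\text{for $1\le j\le\omega$.}
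\end{equation}
\end{lemma}

\begin{proof}
Different choices of $p_1,\ldots,p_j$ have different products, so $\int_0^1\abs{\varphi_j}^2=\prod_{i\le j}\abs{B_i}^{-1}$. As $\abs{\varphi_j}\le1$, any disjoint sets $B_1,\ldots,B_m$ of the prescribed size satisfy \eqref{eq:moment}.

Suppose that $B_1,\ldots,B_j$ have been chosen, where $m\le j<\omega$. Since $m$ is even, we can write
\begin{equation*}
\abs{\varphi_j(\alpha)}^m=\sum_{\abs l\le y^{2j}}r(l)e(l\alpha),\qquad r(l)=r(-l)\ge0,\qquad\sum_lr(l)^2=E_j.
\end{equation*}
A non-zero $l$ in this range is divisible by at most $2j$ elements of $\calA$, because they are pairwise coprime and at least $y$. (This observation plays a similar role in \cite{BvD}.) Hence
\begin{equation*}
  \sum_{p\in\calA}\sum_{l\ne0}r(pl)^2\le2\omega E_j.
\end{equation*}
The inner sum thus exceeds $2^{-m}E_j$ for at most $2^{3m+1}$ elements $p$. At most $m2^m+2\omega$ elements have been used so far. So we can choose two unused elements $p$, $p'$ whose inner sums are at most $2^{-m}E_j$, and we set $B_{j+1}=\{p,p'\}$. As $p$ and $p'$ are coprime,
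\begin{equation}\label{eq:cross}
  \int_0^1\abs{\varphi_j(p\alpha)}^m\abs{\varphi_j(p'\alpha)}^m\,d\alpha=\sum_lr(p'l)r(pl)\le r(0)^2+2^{-m}E_j.
\end{equation}

Next we bound $r(0)=\int_0^1\abs{\varphi_j}^m$. Since $\int_0^1\abs{\varphi_j}^2\le2^{-j}$, the set on which $\abs{\varphi_j}^2>(3/4)^j$ has measure at most $(2/3)^j$. Using the Cauchy--Schwarz inequality on this set, we find
\begin{equation}\label{eq:mean}
  r(0)^2\le2\Bigl(\frac34\Bigr)^{jm}+2\Bigl(\frac23\Bigr)^jE_j\le4\Bigl(\frac23\Bigr)^m\Bigl(\frac45\Bigr)^{jm}.
\end{equation}
The last step uses $j\ge m$ and $(15/16)^j\le2/3$.

For $x,x'\ge0$, we have
\begin{equation*}
  \Bigl(\frac{x+x'}2\Bigr)^{2m}\le\Bigl(\frac9{16}\Bigr)^m(x^{2m}+x'^{\,2m})+\Bigl(\frac98\Bigr)^mx^mx'^{\,m}.
\end{equation*}
Indeed, the first term suffices if one of the two numbers is at most half the other, and otherwise $(x+x')^2\le\frac92xx'$. We apply this to $\varphi_{j+1}(\alpha)=\frac12(\varphi_j(p\alpha)+\varphi_j(p'\alpha))$ and integrate. By \eqref{eq:cross} and \eqref{eq:mean},
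\begin{equation*}
  E_{j+1}\le\Bigl(2\Bigl(\frac9{16}\Bigr)^m+5\Bigl(\frac34\Bigr)^m\Bigr)\Bigl(\frac45\Bigr)^{jm}\le\Bigl(\frac45\Bigr)^{(j+1)m}
\end{equation*}
for large $m$.
\end{proof}

Since $y\le2^{8m/\delta}$, there is a constant $c_0\in(0,1)$ with
\begin{equation}\label{eq:moment-y}
  E_j\le y^{-c_0j}\qquad\text{for $1\le j\le\omega$.}
\end{equation}
We carry out the same construction in $\calA'$, obtaining sets $B_j'$ and variables $p_j'$. Put
\begin{equation*}
Y=12my^\omega\qquad\text{and}\qquad W=(t+2)Y<y^{\omega+1},
\end{equation*}
and let $H$ and $G$ be the powers of $t$ with $y^2\le H<ty^2$ and $Y\le GH<tY$. We define
\begin{equation*}
  T=\sum_{i=1}^{2m}\pi_i+\sum_{i=1}^{2m}\pi_i'+v+Gv'.
\end{equation*}
Here the $\pi_i$ are copies of $p_1\cdots p_\omega$, the $\pi_i'$ are copies of $p_1'\cdots p_\omega'$, the variables $v$ and $v'$ are uniform on $\{0,\ldots,H-1\}$, and all of them are independent. Then $0\le T\le W$.

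Let $M\in\calS$ be the product of $GH$ and all elements of the sets $B_j$ and $B_j'$. Expanding $v$ and $v'$ in base $t$, we see that
\begin{equation}\label{eq:T-factors}
  \text{every value of $T$ is a sum of $O(m)$ factors of $M$.}
\end{equation}
Both $\log M$ and $\log Y$ have order $m\omega$.

\begin{lemma}\label{lem:spread}
With $c=c_0/8$, we have, uniformly in $x$ and $m$,
\begin{align}
  \P(T\equiv x\bmod q)&\ll q^{-c}&&\text{for $1\le q\le W$,}\label{eq:spread-mod}\\
  \P(x\le T\le x+Y/K)&\ll K^{-c}&&\text{for $1\le K\le Y$.}\label{eq:spread-real}
\end{align}
\end{lemma}

\begin{proof}
For $q\le y^2$, the summand $v$ alone gives \eqref{eq:spread-mod}. For $K\le y^2$, the summand $Gv'$ gives \eqref{eq:spread-real}. In the other cases we select an index $j$ and fix everything except the first $j$ factors of $\pi_1,\ldots,\pi_{2m}$. Then
\begin{equation*}
  T=\mathrm{const}+\sum_{i=1}^{2m}\lambda_if_i,
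\end{equation*}
where the $f_i$ are independent copies of $p_1\cdots p_j$ and each $\lambda_i\ge y^{\omega-j}$ is a fixed product of elements of $\calA$.

Let $q>y^2$. Each prime is coprime to all elements of $\calA$ or to all elements of $\calA'$. By symmetry, we may therefore assume that $q$ has a divisor $q'\ge\sqrt q$ that is coprime to all elements of $\calA$. Choose $j$ with $y^j\le q'<y^{j+1}$. Then $1\le j\le\omega$ and $q\le y^{4j}$. Since the $\lambda_i$ are invertible modulo $q'$, H\"older's inequality bounds the conditional probability of $T\equiv x\bmod q'$ by
\begin{equation*}
  \frac1{q'}\sum_{a\bmod q'}\prod_{i=1}^{2m}\abs{\varphi_j(\lambda_ia/q')}\le\frac1{q'}\sum_{a\bmod q'}\abs{\varphi_j(a/q')}^{2m}.
\end{equation*}
The right-hand side is the sum of the Fourier coefficients of $\abs{\varphi_j}^{2m}$ at the multiples of $q'$. This trigonometric polynomial has degree at most $2my^j\le2mq'$, and each coefficient is at most $E_j$. By \eqref{eq:moment-y}, the sum is at most $(4m+1)y^{-c_0j}\le y^{-c_0j/2}\le q^{-c}$.

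Let $K>y^2$, and choose $j$ with $y^{j+1}\le K<y^{j+2}$. Then $1\le j<\omega$, $K\le y^{3j}$ and $Y/K\le L:=y^{\omega-j}$. Esseen's concentration inequality \cite[Chapter~7]{TV} bounds the conditional probability of an interval of length $L$ by an absolute constant times
\begin{equation*}
  L\int_{-1/L}^{1/L}\prod_{i=1}^{2m}\abs{\varphi_j(\lambda_i\alpha)}\,d\alpha
  \le\max_i\frac L{\lambda_i}\int_{-\lambda_i/L}^{\lambda_i/L}\abs{\varphi_j(\alpha)}^{2m}\,d\alpha\le4E_j\le4K^{-c_0/3}.
\end{equation*}
Here we used H\"older's inequality, the periodicity of $\varphi_j$, and $\lambda_i\ge L$.
\end{proof}

We now pass to a generic linear form. The idea is that of Marstrand's projection theorem, as used by Edgar and Miller~\cite{EM} for subrings of the reals. Over the integers, the estimate \eqref{eq:spread-mod} is needed in addition to \eqref{eq:spread-real}.

\begin{lemma}\label{lem:linear}
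Let $J=\lceil4/c\rceil$, and let $T_1,\ldots,T_J$ be independent copies of $T$. There are integers $w_1,\ldots,w_J\in[1,W]$ such that $w_1T_1+\cdots+w_JT_J$ takes $\gg Y^2$ values.
\end{lemma}

\begin{proof}
Let $\Delta=(\Delta_1,\ldots,\Delta_J)$ be the difference of two independent copies of $(T_1,\ldots,T_J)$. Write $\abs\Delta=\max_i\abs{\Delta_i}\le W$, and let $g(\Delta)$ be the greatest common divisor of the coordinates. By Lemma~\ref{lem:spread} and independence,
\begin{equation*}
  \P(q\mid g(\Delta))\ll q^{-4}\qquad\text{and}\qquad\P(\abs\Delta\le Y/K)\ll K^{-4}
\end{equation*}
for $1\le q\le W$ and $1\le K\le Y$. Thus $\P(\Delta=0)\ll Y^{-4}$, and on the event $\Delta\ne0$, both $g(\Delta)$ and $Y/\abs\Delta$ have second moment $O(1)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:gcd}
  \E\Bigl(\frac{g(\Delta)}{\abs\Delta};\ \Delta\ne0\Bigr)\ll\frac1Y.
\end{equation}

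Choose the $w_i$ independently and uniformly from $\{1,\ldots,W\}$. Fix $\Delta\ne0$, say with $\abs{\Delta_1}=\abs\Delta$. The equation $\sum_iw_i\Delta_i=0$ implies $\sum_{i\ge2}w_i\Delta_i\equiv0\bmod\abs\Delta$. This congruence has $g(\Delta)\abs\Delta^{J-2}$ solutions modulo $\abs\Delta$, each of probability at most $(2/\abs\Delta)^{J-1}$. Given $w_2,\ldots,w_J$, the equation determines $w_1$. So it holds with probability $O(g(\Delta)/(\abs\Delta W))$.

By \eqref{eq:gcd}, there is a fixed choice of the $w_i$ for which $\P(\sum_iw_i\Delta_i=0)\ll Y^{-2}$. This is the probability that two independent copies of $\sum_iw_iT_i$ agree, and hence it is at least the reciprocal of the number of values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:common}]
Let $m$ be the least even integer with $m4^m\ge\log b$. Then $m=O(\log\log b)$, $Y\ge b$, and $M$ and $Y$ are $b^{O(1)}$. Take $w_1,\ldots,w_J$ from Lemma~\ref{lem:linear}. By Proposition~\ref{prop:additive}(b), each of them is a sum of at most $h$ elements of $\calS$. Let $N$ be the product of $M$ and these at most $hJ$ elements, so that $N=b^{O(1)}$. Let $A$ be the set of values of $\sum_iw_iT_i$. Multiplying out and using \eqref{eq:T-factors}, we see that each element of $A$ is a sum of $O(m)$ factors of $N$.

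With $X=JW^2+1$, we have $A\subseteq[0,X)$ and $\abs A\ge2c_1X$ for a constant $c_1>0$. Let $a$ be the largest point of $\{0,\ldots,X\}$ at which the function $x\mapsto\abs{A\cap[0,x)}-c_1x$ is minimal. This function increases by at least $c_1X$ between $a$ and $X$, so $X-a\ge c_1X$. Moreover,
\begin{equation*}
  \abs{A\cap[a,a+x)}>c_1x\qquad\text{for integers $1\le x\le X-a$,}
\end{equation*}
and in particular $a\in A$. As $\max(1,c_1x-1)\ge c_1x/2$, the set
\begin{equation*}
  \{1\}\cup\{x\in\N\mid a+x\in A\text{ or }x\ge X-a\}
\end{equation*}
satisfies the hypothesis of Lemma~\ref{lem:elementary}(a) with the constant $c_1/2$. Hence there is a constant $h_2$ such that every integer $h_2a+x$ with $0\le x<X-a$ is a sum of $h_2$ elements of $A\cup\{a+1\}$.

Since $1$ is a factor of $N$, all integers in an interval of length $\gg X$ inside $[0,(h_2+1)X]$ are sums of $O(m)$ factors of $N$. By Lemma~\ref{lem:elementary}(b), the proposition holds with $U=C_2X$ for a sufficiently large integer constant $C_2$.
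\end{proof}

\section{The Length}\label{sec:length}

We can now determine the order of the number of summands that a fraction with denominator $b$ needs in the worst case.

\begin{theorem}\label{thm:length}
Let $\calS$ be a rich monoid and $\varepsilon>0$. For all $b\in\calS$ with $b\ge3$ and all integers $1\le a\le b$, there is a representation
\begin{equation*}
  \frac ab=\frac1{x_1}+\cdots+\frac1{x_n},\qquad x_i\in\calS,
\end{equation*}
with $n=O(\log\log b)$ and $x_i=O(b^{1+\varepsilon})$ for all $i$.
\end{theorem}

The fraction need not be reduced. The theorem therefore covers every number in $(0,1]$ that has a representation in $\calS$ at all.

\begin{theorem}\label{thm:lower}
Let $\gamma>0$, and let $\calS$ be any set of positive integers with $\abs{\calS\cap[1,x]}=O(x^\gamma)$. As $b\to\infty$, there is an integer $1\le a\le b$ such that every representation of $a/b$ in $\calS$ has length at least
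\begin{equation*}
  (1-o(1))\frac{\log\log b}{\log(1+\gamma)}.
\end{equation*}
\end{theorem}

\begin{remark}\label{rem:dichotomy}
Let $\calS$ be generated by a non-empty set $\calP$ of primes for which $\log\abs{\calP\cap[1,x]}/\log x$ converges. Then the length bound $O(\log\log b)$ holds in $\calS$ if and only if the limit is positive. Indeed, if the limit is zero, then $\sum_{x\in\calS}x^{-\gamma}=\prod_{p\in\calP}(1-p^{-\gamma})^{-1}$ is finite for all $\gamma>0$, and Theorem~\ref{thm:lower} applies with arbitrarily small $\gamma$.
\end{remark}

We first prove Theorem~\ref{thm:length} with some fixed exponent in place of $1+\varepsilon$. The exponent is then lowered by partial fractions.

\begin{lemma}\label{lem:polynomial}
There is a constant $C_0\ge1$ such that every $a/b$ as in Theorem~\ref{thm:length} has a representation of length $O(\log\log b)$ with denominators at most $b^{C_0}$.
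\end{lemma}

\begin{proof}
For bounded $b$, use $a$ copies of $1/b$. Otherwise take $U$ and $N$ from Proposition~\ref{prop:common}. By subtracting $O(1)$ copies of the reciprocal of a fixed power of $t$, we make the remainder $R\ge0$ less than $\frac12$ and small enough for Proposition~\ref{prop:additive}(a). We apply that proposition as long as $R>1/N$. Each step multiplies $\log(1/R)$ by at least $1+\eta$, so there are $O(\log\log b)$ steps. Summing a geometric series shows that the logarithms of the denominators used add up to $O(\log N)$. Hence the product $B_0\in\calS$ of $b$ and all these denominators is $b^{O(1)}$. The final remainder $R\le1/N$ is an integer multiple of $1/B_0$, and we may assume that $R>0$.

Let $G$ be the least power of $t$ with $G\ge B_0U$, and put $B=B_0G$. Then $u=RBN$ is an integer with $U\le u\le B$. For each real $x\in[1,B]$, the number $B$ has a factor in $(x/t,x]$, either of the form $t^i$ or of the form $B_0t^i$.

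If $u>tU$, let $D$ be such a factor for $x=(u-U)/U$, and set $v=\lfloor(u-U)/D\rfloor$. Then $v\in[U,tU]$, and $u'=u-vD$ satisfies
\begin{equation*}
  0\le u'-U<D\le\frac{u-U}U.
\end{equation*}
After $O(\log B/\log U)=O(1)$ such steps we reach a number in $[U,tU]$, which we keep with $D=1$. Thus $u$ is a sum of $O(1)$ terms $vD$, where $v\in[U,tU]$ is an integer and $D$ is a factor of $B$. Each $v$ is a sum of $O(\log\log b)$ factors $f$ of $N$. Consequently, $R=u/(BN)$ is a sum of $O(\log\log b)$ reciprocals of the numbers $(N/f)(B/D)$. They belong to $\calS$ and are at most $BN=b^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We may assume that $\varepsilon<1$ and that $b$ is large. Put $\varepsilon'=\varepsilon/C_0$ and $J=\lceil2/(\delta\varepsilon')\rceil$. By \eqref{eq:rich}, there are distinct $y_1,\ldots,y_J\in\calG\cap[b^{\delta\varepsilon'/2},b^{\varepsilon'}]$. Their product $Q$ is at least $b$. As they are pairwise coprime, every integer $u$ with $J\le u/Q\le tJ$ has a decomposition
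\begin{equation*}
  \frac uQ=u_0+\frac{u_1}{y_1}+\cdots+\frac{u_J}{y_J}
\end{equation*}
with integers $0\le u_0\le tJ$ and $0\le u_i<y_i$. By Lemma~\ref{lem:polynomial}, each such $u/Q$ has a representation of length $O(\log\log b)$ with denominators at most $b^\varepsilon$.

If $a\le J+1$, use $a$ copies of $1/b$. Otherwise choose $u\in[JQ,JQ+b)$ with $u\equiv aQ\bmod b$. Then $J\le u/Q<J+1$, and the integer $u'=(aQ-u)/b$ satisfies $1/b\le u'/Q\le1$. Let $G\le tJb$ be a power of $t$ with $J\le Gu'/Q\le tJ$. The theorem follows by applying the first paragraph to both terms of
\begin{equation*}
  \frac ab=\frac1b\cdot\frac uQ+\frac1G\cdot\frac{Gu'}Q.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\lambda>1+\gamma$ and $\theta$ with $\gamma/(\lambda-1)<\theta<1$. Let $n$ be large, and put $X_i=\exp(n\lambda^i)$. For each $j\ge0$, the number of tuples $(x_1,\ldots,x_j)\in\calS^j$ with $x_i\le X_i$ for all $i$ is at most
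\begin{equation*}
  O(1)^j(X_1\cdots X_j)^\gamma\le O(1)^jX_{j+1}^{\gamma/(\lambda-1)}\le X_{j+1}^\theta.
\end{equation*}
In a representation of length at most $n$, take the longest initial segment $(x_1,\ldots,x_j)$ of this kind. The remaining summands add up to at most $n/X_{j+1}$. So the number of integers $a$ for which $a/b$ has a representation of length at most $n$ is bounded by
\begin{equation*}
  \sum_{j=0}^nX_{j+1}^\theta\Bigl(\frac{bn}{X_{j+1}}+1\Bigr)\le\frac b2+(n+1)X_{n+1}.
\end{equation*}
This is less than $b$ if $\log b\ge2n\lambda^{n+1}$, which allows $n=(1-o(1))\log\log b/\log\lambda$. Finally, let $\lambda$ decrease to $1+\gamma$.
\end{proof}

\section{The Case of Perfect Powers}\label{sec:powers}

Every positive integer divides a $d$-th power, so in this monoid there is no restriction on $b$. We can also avoid repeated summands, as in Graham's theorem~\cite{Graham}. For $d\ge2$ this requires a condition on the size of the fraction, because $\sum_{y\ge2}y^{-d}<1$.

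\begin{theorem}\label{thm:powers}
Let $d\in\N$ and $\varepsilon>0$. For all integers $1\le a\le b$ with $b\ge3$, there are positive integers $y_1,\ldots,y_n$ with
\begin{equation*}
  \frac ab=\frac1{y_1^d}+\cdots+\frac1{y_n^d},\qquad n=O(\log\log b),\qquad y_i=O(b^{1+\varepsilon}).
\end{equation*}
The $y_i$ can be chosen distinct if $a/b<r_d$, where $r_1=1$ and $r_d=(2d)^{-2d}$ for $d\ge2$.
\end{theorem}

To separate equal summands, we multiply them by different expansions of one and the same number.

\begin{lemma}\label{lem:petals}
For every integer $L\ge2$, there are $K=O(L^{d+1})$ and $L$ pairwise disjoint non-empty subsets of $\{1,\ldots,K\}$, each with at most $d+1$ elements, that have the same sum of $d$-th powers.
\end{lemma}

\begin{proof}
Among the $(d+1)$-element subsets of $\{1,\ldots,K\}$, at least $\binom K{d+1}/((d+1)K^d)\gg K$ have the same sum of $d$-th powers. For a suitable $K=O(L^{d+1})$, this number exceeds $(d+1)!\,L^{d+1}$. By the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, there are $L$ of these sets whose pairwise intersections all coincide. Remove the common part.
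\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The first statement is Theorem~\ref{thm:length} for the fraction $ab^{d-1}/b^d$, with $\calG$ the set of $d$-th powers of primes.

For the second statement, we may assume that $b$ is large, by multiplying $a$ and $b$ by a constant. Let $n=O(\log\log b)$ bound the length in the first statement, with $\varepsilon/2$ in place of $\varepsilon$, for all denominators up to $b^2$. Apply Lemma~\ref{lem:petals} with $L=(d+1)n+1$, call the common sum $\sigma$, and put $\lambda=\sigma/(K!)^d$. Since $K=(\log\log b)^{O(1)}$, the numbers $\sigma$, $K!$ and $1/\lambda$ are $b^{o(1)}$.

Start with $R=a/b$. As long as $R>\lambda$, subtract $y^{-d}$, where $y=\lceil R^{-1/d}\rceil$. The choice of $r_d$ ensures that $(y-1)^{-d}\le2y^{-d}$. Thus the new remainder is less than $y^{-d}$, and these greedy summands are distinct. The new remainder is also at most $dR^{1+1/d}\le R^{1+1/(2d)}$, and it is less than $\frac12$. As in Lemma~\ref{lem:polynomial}, there are $O(\log\log b)$ steps, and the product of the denominators used is $b^{o(1)}$.

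If the final remainder $R$ is positive, then $R/\lambda\in(0,1]$ has a denominator of size $b^{1+o(1)}$. Write $R/\lambda=\sum_iy_i^{-d}$ with at most $n$ summands and $y_i\le b^{1+\varepsilon/2+o(1)}$. For any choice of sets $I_i$ among the $L$ sets of Lemma~\ref{lem:petals}, we have
\begin{equation*}
  R=\sum_i\sum_{s\in I_i}\Bigl(\frac{y_iK!}s\Bigr)^{-d}.
\end{equation*}
We choose $I_1,I_2,\ldots$ in turn so that the integers $y_iK!/s$ are distinct. This is possible because each of the fewer than $L$ earlier integers rules out at most one value of $s$, and hence at most one set. All new summands are at most $R$, so they are smaller than the greedy ones. Finally, $y_iK!\le b^{1+\varepsilon}$.
\end{proof}

\section{The Number of Representations}\label{sec:number}

We return to the counting problem. Put $D=\gcd\{x-1\mid x\in\calS\}$. For the powers of $t$ this would be $t-1$, and for the squares it is $1$.

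\begin{theorem}\label{thm:number}
Let $\calS$ be a rich monoid. Then $F_\calS(n)=0$ unless $n\equiv1\bmod D$. There is a constant $c>0$ such that
\begin{equation*}
  \exp(e^{cn})\le F_\calS(n)\le n^{2^n}
\end{equation*}
for all large $n\equiv1\bmod D$. For a uniformly random representation of $1$ of such a length $n$, we have $\log\log x_n=\Theta(n)$ with probability tending to $1$.
\end{theorem}

The lower bound comes from the fact that doubly exponentially many numbers occur as subsums, while a single representation has at most $2^n$ of them.

\begin{proof}
Multiplying $1=\sum_i1/x_i$ by $x_1\cdots x_n$ and reducing modulo $D$ gives $n\equiv1\bmod D$. The upper bound is the classical one. After $i<n$ summands, the remainder is at least $1/(x_1\cdots x_i)$, so $x_{i+1}\le nx_1\cdots x_i$. By induction, $x_i\le n^{2^{i-1}}$, and therefore $F_\calS(n)\le n^{2^n}$.

For $x\in\calS$, replacing a summand $1/x_i$ by $x$ copies of $1/(xx_i)$ increases the length by $x-1$ and preserves all existing subsums. There is an $n_0$ such that every multiple of $D$ that is at least $n_0$ is a sum of numbers $x-1$ with $x\in\calS$. So for $n\equiv1\bmod D$, every representation of $1$ of length at most $n-n_0$ can be refined to one of length $n$.

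Let $b=t^{\lceil e^{2cn}\rceil}$, where $c>0$ is a small constant and $n$ is large. By Theorem~\ref{thm:length}, each $a/b$ with $1\le a<b$ has a representation of length at most $(n-n_0)/2$. Joining the representations of $a/b$ and $(b-a)/b$ and refining the result, we obtain a representation of $1$ of length $n$ with the subsum $a/b$. Hence
\begin{equation*}
  F_\calS(n)\ge\frac{b-1}{2^n}\ge\exp(e^{cn}).
\end{equation*}

At most $F_\calS(n)^{1/2}$ representations satisfy $x_n\le F_\calS(n)^{1/(2n)}$. All others have $e^{cn}/(2n)\le\log x_n\le2^n\log n$, which proves the last statement.
\end{proof}

\end{document}
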